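# Exact tail asymptotics for the mutual interaction of two Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari and Okada found the logarithmic upper tail of the Green-kernel interaction $\mathcal G$ of two Brownian motions in $\mathbb R^4$. We determine the tail probability itself: $\mathbb P(\mathcal G\ge t)\sim C\,t^{3/2}e^{-t/\kappa^4}$, with $C$ given by a Fredholm determinant. The corresponding formula holds in every dimension for every Riesz kernel for which the interaction has finite mean. It also holds for the mutual intersection local time in dimensions $1,2,3$.

## 1. Introduction

Let $B,B'$ be independent standard Brownian motions in $\mathbb R^d$ started at $0$, and put
$$Z_T=\int_0^T\!\!\int_0^T H(B_s-B'_t)\,ds\,dt,\qquad Z=Z_1 .$$
The kernel is of one of two types, with $c>0$:

* **(R)** $H(x)=c|x|^{-\gamma}$ with $0<\gamma<\min(d,4)$. These are exactly the $\gamma>0$ for which $\mathbb EZ<\infty$.
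* **(D)** $H=c\,\delta_0$ with $d\le3$. Here we set $\gamma=d$, and $Z$ is the mutual intersection local time.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$. Let $\kappa$ be the best constant in
$$\langle g^2,H*g^2\rangle^{1/4}\le\kappa\,\|g\|^{1-\gamma/4}\|\nabla g\|^{\gamma/4}.\tag{1}$$

### Previous results

The best previous tail estimate that I know of is
$$\log\mathbb P(Z\ge t)=-(1+o(1))\,(t/\kappa^4)^{2/\gamma}.\tag{2}$$
For $d=4$ and $\gamma\le2$ this is the main result of Adhikari and Okada [1]. Bass, Chen and Rosen [2] proved it in the whole range (R), with another variational form of the constant. Case (D) is due to Chen [6] for $d=2,3$; see [7] for $d=1$. In case (D), Park [14] recently identified the limit of the conditioned occupation measures up to translation, through a large deviation principle.

These results determine $\mathbb P(Z\ge t)$ only up to a factor $\exp(o(t^{2/\gamma}))$. We determine it up to a factor $1+o(1)$.

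### The ground state

We use the following result from the PDE literature.

**(GS)** *The equation $-\Delta U+U=(H*U^2)U$ has a ground state, that is, a positive $H^1$ solution of least action. It is unique up to translation. Once centred, it is radial, bounded and exponentially decaying. The kernel in $H^2$ of*
$$f\mapsto-\Delta f+f-(H*U^2)f-2U\,H*(Uf)$$
*is spanned by $\partial_1U,\dots,\partial_dU$.*

In case (D) this is classical; see [11] and [4, Lemma 2.1]. In case (R), existence, symmetry and decay are in [13]. Uniqueness and nondegeneracy are published for the Green kernels $\gamma=d-2$, $d=3,4,5$; see [5] and the work of Lieb and Lenzmann cited there. For all of (R) they are Theorems 1.2 and 1.3 of the recent preprint of Fan, Li and Zhang [9], with $p=2$ and $\alpha=d-\gamma$. That preprint is needed only for Riesz kernels other than the Green kernels.

### The result

Let $K$ be the convolution square root of $H$. It is a positive multiple of $(-\Delta)^{-(d-\gamma)/4}$. The operator $\mathcal L=-\Delta+1-H*U^2$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $U$. Let $\mathcal L^{-1}$ be its inverse on $U^\perp$, extended by $0$ on $U$. On $\mathcal H=L^2(\mathbb R^d;\mathbb R)$ define
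$$\Gamma h=2K\big(U\mathcal L^{-1}(U\,Kh)\big),\qquad \bar v=\frac{K(U^2)}{\|K(U^2)\|},\qquad N=\operatorname{span}\{\bar v,\partial_1\bar v,\dots,\partial_d\bar v\}.$$
Write $\Gamma[h]=\langle h,\Gamma h\rangle$. Let $\Gamma_0$ be the Schur complement defined by
$$\Gamma_0[h]=\min_{\theta\in N}\Gamma[h+\theta].$$
Then $\Gamma-\Gamma_0$ has finite rank. We shall see that $\Gamma$ is Hilbert–Schmidt and $\|\Gamma_0\|<1$, and that the Fredholm determinant
$$\mathcal D=\det\big[(1-\Gamma_0)(1+\Gamma)\big]$$
lies in $(0,\infty)$.

**Theorem.** *In cases (R) and (D), as $s\to\infty$,*
$$\mathbb P\big(Z>\kappa^4s^{\gamma/2}\big)=(1+o(1))\,C_*\,s^{(d-1)/2}e^{-s},$$
*where*
$$C_*=\frac1{2\pi}\Big(\frac2{\pi\gamma}\Big)^{(d-1)/2}\,\frac{\|U\|_{L^1}^2}{\|U\|^2}\,\frac{\|\partial_1\bar v\|^d}{\sqrt{\Gamma[\bar v]\,\mathcal D}}.$$

By monotonicity the same formula holds with $\ge$. In the setting of the main theorem of [1], where $d=4$ and $H$ is the Green function $G$, it reads
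$$\mathbb P\Big(\int_0^1\!\!\int_0^1G(B_s-B'_u)\,ds\,du\ge t\Big)\sim C_*\,\kappa^{-6}\,t^{3/2}\,e^{-t/\kappa^4}.$$

None of the following consequences can be deduced from (2). We write $x!=\int_0^\infty s^xe^{-s}ds$.

**Corollary.**

1. $\mathbb EZ^n\sim C_*\,\kappa^{4n}\big(\tfrac{\gamma n+d-1}2\big)!$ *as $n\to\infty$.*
2. *If $\gamma=2$, the critical exponential moment $\mathbb Ee^{Z/\kappa^4}$ is infinite, and*
$$\mathbb Ee^{zZ/\kappa^4}\sim C_*\big(\tfrac{d-1}2\big)!\,(1-z)^{-(d+1)/2}\qquad(z\uparrow1).$$
3. *Let $X=(Z/\kappa^4)^{2/\gamma}$. Given $X>s$, the overshoot $X-s$ converges in law to a standard exponential variable.*

Part 3 is immediate from the theorem. Parts 1 and 2 follow by inserting the theorem into $\mathbb EX^m=m\int_0^\infty s^{m-1}\mathbb P(X>s)ds$ and $\mathbb Ee^{zX}=1+z\int_0^\infty e^{zs}\mathbb P(X>s)ds$.

### Method

We tilt both paths by the ground state potential and integrate over its centre. The $d$ translations produce a factor $s^{d/2}$, and the threshold produces the Bahadur–Rao factor $s^{-1/2}$.

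Precise Laplace asymptotics are known for smooth functionals of occupation measures [3, 10], and for Gaussian integrals with zero modes [8]. Here the functional is singular and translation invariant. For $\gamma\ge2$ each occupation measure has infinite energy, and for $\gamma>2$ the variable $Z$ has no positive exponential moments. The main step is to carry out the Nagaev–Guivarc'h spectral method in an algebra of power series with Hilbert–Schmidt coefficients. This controls the mutual energy without using the self-energy.

Other standard tools are Maurey's sampling argument, band-limited test functions as in Breiman's proof of the local limit theorem, and the collective coordinate (Faddeev–Popov) identity.

Throughout, $T$ is large, and the constants $c,C$ do not depend on $T$.

## 2. The variational problem

The theorem is unchanged when $H$ is multiplied by a constant, so we assume $\|U\|^2=2$. Put
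$$\psi=U/\sqrt2,\qquad v=K(\psi^2),\qquad V=Kv=H*\psi^2,\qquad A=\tfrac12\mathcal L=-\tfrac12\Delta-V+\tfrac12,$$
$$a=\|v\|^2,\qquad b=\|\partial_1v\|^2,\qquad\sigma^2=\Gamma[v],\qquad I=\|\nabla\psi\|^2,\qquad v_x=v(\cdot-x).$$
Then $\|\psi\|=1$ and $\Gamma h=2K(\psi A^{-1}(\psi Kh))$. The identity $\langle\psi,A\psi\rangle=0$ gives $I=2a-1$.

Let $p=2d/(2d-\gamma)\in(1,2]$. Since $\gamma<4$, the exponent $2p$ is Sobolev subcritical. The operator $K$ is injective and preserves positivity. By the Hardy–Littlewood–Sobolev inequality it is bounded from $L^p$ to $L^2$ and from $L^2$ to $L^{p'}$.

Iterating $\psi=2(1-\Delta)^{-1}(V\psi)$ shows that all derivatives of $\psi$ lie in $L^2\cap L^\infty$. Hence $v\in H^k$ for all $k$, $V\in C_b^\infty$, and $V$ vanishes at infinity.

For $h\in\mathcal H$ let
$$\lambda(h)=\sup_{\|g\|=1}\big\{\langle h,K(g^2)\rangle-\tfrac12\|\nabla g\|^2\big\}.$$

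**Lemma 1.**

(a) *$I=\gamma a/2$ and $\kappa^4=aI^{-\gamma/2}$.*

(b) *If $\|h\|^2=a$, then $\lambda(h)\le\frac12$. If $\|h_n\|^2=a$ and $\lambda(h_n)\to\frac12$, then $\inf_x\|h_n-v_x\|\to0$.*

(c) *The compression of $\Gamma$ to $N$ is positive definite, with determinant $\sigma^2/a$. There is $\vartheta\in(0,1)$ such that $\Gamma[h]\le\vartheta\|h\|^2$ for all $h\perp N$. In particular $0\le\Gamma_0\le\vartheta$.*

*Proof.* Let $\mathcal S=\sup\|K(g^2)\|/\|g\|_{H^1}^2<\infty$. Take a maximizing sequence $g_n\ge0$ with $H^1$ norms bounded above and away from zero. It does not tend to $0$ in $L^{2p}$. By Lions' lemma [12, Lemma I.1], after translations and along a subsequence, $g_n=g+r_n$ with $g\ne0$ and $r_n\rightharpoonup0$ in $H^1$.

By Rellich's theorem, $gr_n\to0$ strongly and $r_n^2\to0$ weakly in $L^p$. Therefore
$$\mathcal S^2\big(\|g\|_{H^1}^2+\|r_n\|_{H^1}^2\big)^2+o(1)=\|K(g^2)\|^2+\|K(r_n^2)\|^2\le\mathcal S^2\big(\|g\|_{H^1}^4+\|r_n\|_{H^1}^4\big).$$
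This forces $r_n\to0$ in $H^1$. The limit $g$ is a nonnegative maximizer, hence a multiple of a ground state, hence a multiple of a translate of $\psi$. Since $\|\psi\|_{H^1}^2=2a$, we obtain
$$\sqrt a\,\|K(g^2)\|\le\tfrac12\|g\|_{H^1}^2\quad\text{for all }g\in H^1,\qquad\text{with equality at }\psi.\tag{3}$$

(a) Under the dilation $g\mapsto t^{d/2}g(t\,\cdot)$, the quotient defining $\mathcal S$ becomes
$$\frac{t^{\gamma/2}\|K(g^2)\|}{\|g\|^2+t^2\|\nabla g\|^2}.$$
Maximizing over $t$ shows that $\psi$ is optimal in (1). Stationarity at $t=1$ for $g=\psi$ gives $I=\gamma a/2$.

(b) The bound follows from (3). Suppose $\lambda(h_n)\to\frac12$, and take near-optimizers $g_n\ge0$. They are bounded in $H^1$ by (1), and they form a maximizing sequence for $\mathcal S$. So along subsequences, after translating $g_n$ and $h_n$ together, $g_n\to\psi$ in $H^1$. Then $\langle h_n,v\rangle\to(1+I)/2=a$, and so $h_n\to v$.

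(c) The operator $\Gamma$ is compact, because $f\mapsto K(\psi f)$ is compact from $H^1$ to $L^2$. If $\Gamma[h]=0$, then $Kh$ is constant, and so $h=0$. Differentiating $A\psi=0$ gives $A\partial_j\psi=\psi K\partial_jv$, hence $\Gamma\partial_jv=\partial_jv$. The vectors $v,\partial_1v,\dots,\partial_dv$ are orthogonal. This proves the first assertion.

Let $Q$ be the orthogonal projection onto $v^\perp$. Expanding (3) at $g=\psi+tf$ to second order gives
$$\langle f,Af\rangle\ge2\|QK(\psi f)\|^2.$$
For $h\perp v$, take $f=A^{-1}(\psi Kh)$. Then $Af=\psi Kh$, and the inequality becomes $\Gamma[h]\ge\|Q\Gamma h\|^2$. Thus $Q\Gamma Q\le1$.

Suppose a unit vector $h\perp N$ has $\Gamma[h]=1$. Then $Q\Gamma h=h$, so $h=2K(\psi\tilde f)$ with $\tilde f=f+c\psi$ for some real $c$. It follows that $A\tilde f=2\psi\,H*(\psi\tilde f)$. By (GS), $\tilde f$ is a combination of the $\partial_j\psi$. Hence $h\in N$, a contradiction. Compactness now gives $\vartheta<1$. ∎

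## 3. Approximation and localization

Let $\varphi_t$ be the Brownian transition density and $\Theta_t$ the operator of convolution with it. Note that $\|\varphi_t\|_{L^p}=Ct^{-\gamma/4}$. Define
$$L(h)=\int_0^TKh(B_s)\,ds,\qquad k_y=K\varphi_\varepsilon(\cdot-y)\in\mathcal H,\qquad u=\frac1T\int_0^Tk_{B_s}\,ds .$$
Then $L(\Theta_\varepsilon h)=T\langle h,u\rangle$. Primes denote the same objects for $B'$. Put
$$Z_T^\varepsilon=T^2\langle u,u'\rangle=\int_0^T\!\!\int_0^T(H*\varphi_{2\varepsilon})(B_s-B_t')\,ds\,dt .$$

**Lemma 2.**

(a) *$Z_T^\varepsilon\to Z_T$ in every $L^n$ as $\varepsilon\to0$. For each $\eta>0$ and all sufficiently small $\varepsilon$,*
$$\mathbb P\big(|Z_T-Z_T^\varepsilon|>\eta T^2\big)\le e^{-(I+1)T}\qquad(T\ge2).$$

(b) *For any common starting point and any orthonormal basis $(e_i)$ of $\mathcal H$, we have $Z_T=\sum_iL(e_i)L'(e_i)$ in $L^2$.*

*Proof.* (a) We use the Fourier moment formula, as in [2]. The spectral measure of $H$ is $\mathfrak m(d\omega)=c|\omega|^{\gamma-d}d\omega$. For $0<\varepsilon'<\varepsilon$,
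$$\mathbb E(Z_T^{\varepsilon'}-Z_T^\varepsilon)^n=\int\Big|\mathbb E\prod_{j=1}^n\int_0^Te^{i\omega_j\cdot B_s}ds\Big|^2\prod_{j=1}^n\big(e^{-\varepsilon'|\omega_j|^2}-e^{-\varepsilon|\omega_j|^2}\big)\mathfrak m(d\omega_j).$$
Order the times, insert the factor $e^{T-s_{\max}}\ge1$, and extend the time integrals to infinity. Cauchy–Schwarz over the $n!$ orderings then gives the upper bound
$$e^{2T}(n!)^2\int\prod_{j=1}^n\frac{1-e^{-\varepsilon|\omega_j|^2}}{(1+|\zeta_j|^2/2)^2}\,\mathfrak m(d\omega_j),\qquad\zeta_j=\omega_1+\dots+\omega_j .$$
Fix $0<\alpha<(4-\gamma)/2$. We have
$$1-e^{-\varepsilon|\omega_j|^2}\le\varepsilon^{\alpha/2}(1+|\zeta_j|)^\alpha(1+|\zeta_{j-1}|)^\alpha .$$
By rearrangement, $\int(1+|\zeta+\omega|)^{2\alpha-4}\mathfrak m(d\omega)$ is largest at $\zeta=0$, where it is finite. So the $n$th moment is at most $e^{2T}(n!)^2(C\varepsilon^{\alpha/2})^n$.

This proves convergence in $L^n$. The limit is $Z_T$ by definition in case (D). In case (R) this follows by dominated convergence, since $H*\varphi_{2\varepsilon}\le CH$. Markov's inequality with an even $n\in[T,T+2)$ gives the probability bound.

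(b) For every starting point, $\mathbb E|Kh(B_s)|\le Cs^{-\gamma/4}\|h\|$. By the Markov property, $\mathbb EL(h)^2=\langle h,\mathsf Ch\rangle$ for a bounded operator $\mathsf C\ge0$. It is Hilbert–Schmidt, because $\|\Theta_\varepsilon\mathsf C\Theta_\varepsilon\|_{HS}^2=\mathbb E(Z_T^\varepsilon)^2$ stays bounded as $\varepsilon\to0$.

For a symmetric finite-rank operator $O=\sum o_jf_j\otimes f_j$, put $Z[O]=\sum o_jL(f_j)L'(f_j)$. Then
$$\mathbb EZ[O]^2=\operatorname{tr}(O\mathsf CO\mathsf C)\le\|O\mathsf C\|_{HS}^2 .$$
Let $P_n$ project onto the span of $e_1,\dots,e_n$. We have $Z[\Theta_\varepsilon P_n\Theta_\varepsilon]\to Z_T^\varepsilon$ boundedly. Hence
$$\limsup_n\|Z[P_n]-Z_T^\varepsilon\|_{L^2(\mathbb P)}\le\|(1-\Theta_{2\varepsilon})\mathsf C\|_{HS}.$$
Now let $\varepsilon\to0$. ∎

We locate the common centre of the two paths by comparing the functions
$$F(y)=\frac1T\int_0^T\big[V(B_s-y)+V(B'_s-y)\big]ds,\qquad F_0(y)=2\langle v_y,v\rangle=2a-\|v_y-v\|^2 .$$
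Let $\Omega_\delta$ be the event that both paths stay in the ball of radius $T^2$ up to time $T$, and that $\|F(x+\cdot)-F_0\|_{C_b^2}\le\delta$ for some $x$.

**Lemma 3.** *For each $\delta>0$ there is $c>0$ such that, for large $T$,*
$$\mathbb P\big(\{Z_T>aT^2\}\setminus\Omega_\delta\big)\le e^{-(I+c)T}.$$

*Proof.* Fix a small $\eta>0$, and choose $\varepsilon\le\eta^2$ as in Lemma 2(a). Leaving the ball has probability at most $Ce^{-cT^3}$. So we may assume that both paths stay in the ball and that $\langle u,u'\rangle\ge a-\eta$.

*A net of polynomial size.* Sample $m$ times independently and uniformly from $[0,T]$. The average of the corresponding vectors $k_{B_s}$ has mean square distance at most $\|k_0\|^2/m$ from $u$. So some such average is within $\eta/2$ of $u$, with $m$ independent of $T$. The map $y\mapsto k_y$ is Lipschitz, so we may round the $m$ points to a fine grid. This gives a deterministic set $\mathcal W$ of at most $T^C$ positive functions such that $u,u'$ are within $\eta$ of some $w,w'\in\mathcal W$.

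*The cost of a pair.* Put $h_w=\sqrt a\,w/\|w\|$. The potential $K\Theta_\varepsilon h_w$ is bounded by $\sqrt a\|k_0\|$. By convexity and translation invariance, $\lambda(\Theta_\varepsilon h_w)\le\lambda(h_w)$. The Feynman–Kac formula and the spectral theorem, applied after time $1$, give
$$\mathbb E\big[e^{T\langle h_w,u\rangle};\,|B_T|\le T^2\big]\le CT^de^{T\lambda(h_w)} .$$
So the pair $(w,w')$ occurs with probability at most $CT^{2d}e^{-T\mathcal E}$, where
$$\mathcal E=\sqrt a\,(\|w\|+\|w'\|-2\eta)-\lambda(h_w)-\lambda(h_{w'}).$$
By a union bound we may discard all pairs with $\mathcal E>I+\eta$.

*The remaining pairs.* Since $I=2a-1$, these satisfy
$$\sqrt a\,(\|u\|+\|u'\|)+\big[\tfrac12-\lambda(h_w)\big]+\big[\tfrac12-\lambda(h_{w'})\big]\le2a+O(\eta),$$
with an implied constant depending only on $a$. Both brackets are nonnegative, and $\|u\|+\|u'\|\ge2\sqrt{a-\eta}$. Hence $\lambda(h_w)=\frac12-O(\eta)$ and $\|u\|+\|u'\|=2\sqrt a+O(\eta)$. Moreover
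$$\|u-u'\|^2\le(\|u\|+\|u'\|)^2-4\langle u,u'\rangle=O(\eta).$$
Thus $u$ and $u'$ are within $O(\sqrt\eta)$ of $h_w$. By Lemma 1(b), both are within $o(1)$ of a single $v_x$, where $o(1)\to0$ as $\eta\to0$.

Finally, the function $y\mapsto\langle v_y,u+u'\rangle$ is $F$ with $V$ replaced by $\Theta_\varepsilon V$. In $C_b^2$ it is within $O(\sqrt\varepsilon)$ of $F$, and within $C\|u+u'-2v_x\|$ of $F_0(\cdot-x)$. So $\Omega_\delta$ holds if $\eta$ is small enough. ∎

## 4. Perturbation theory in Hilbert–Schmidt norms

For $h$ in the complexification of $\mathcal H$, put $w_h=Kh-\langle v,h\rangle$. Define the semigroup
$$\mathcal T_t(h)f(x)=\mathbb E_x\Big[\exp\Big(\int_0^t\big(V-\tfrac12+w_h\big)(B_s)\,ds\Big)f(B_t)\Big].$$
Thus $\mathcal T_t(0)=e^{-tA}$. Let $D_T=\{|x|\le2T^2\}$ and
$$M_T(h)=\mathbf 1_{D_T}\,\mathcal T_T(h)1\in L^2 .$$

**The norms.** Let $q\in\{2,\infty\}$. Let $m$ be a bounded $n$-linear map, and write $m_{\mathbf i}=m(e_{i_1},\dots,e_{i_n})$ for an orthonormal basis $(e_i)$ of $\mathcal H$.

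* If $m$ is scalar valued, set $|m|=(\sum_{\mathbf i}|m_{\mathbf i}|^2)^{1/2}$.
* If $m$ is $L^q$ valued, set $|m|=\|(\sum_{\mathbf i}|m_{\mathbf i}|^2)^{1/2}\|_{L^q}$.
* If its values are operators on $L^q$, let $|m|$ be the least constant such that, for all sequences $(f_j)$,
$$\Big\|\Big(\sum_{\mathbf i,j}|m_{\mathbf i}f_j|^2\Big)^{1/2}\Big\|_{L^q}\le|m|\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^q}.$$

These norms do not depend on the basis, and they dominate the usual multilinear norms. For $n=0$ the third one is the operator norm. This is clear for $q=2$, and for $q=\infty$ it follows by pairing $(f_j)$ with unit vectors of $\ell^2$.

For a power series $\Phi(h)=\sum_n\Phi_n(h,\dots,h)$ with symmetric coefficients, set
$$\|\Phi\|_{(r)}=\sum_nr^n|\Phi_n| .$$
This norm is complete and bounds $\Phi$ on the ball $\|h\|\le r$. It is submultiplicative for multiplication by scalars, for composition of operators, and for applying operators to functions. Indeed, $|\cdot|$ is submultiplicative by its definition, and symmetrization does not increase it.

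By Minkowski's inequality, $\|\langle\psi,\Phi\rangle\|_{(r)}\le\|\psi\|_{L^{q'}}\|\Phi\|_{(r)}$ for $L^q$-valued $\Phi$. For any orthogonal projection $Q$, the binomial theorem gives
$$\|\Phi(h_0+Q\,\cdot)\|_{(z)}\le\|\Phi\|_{(\|h_0\|+z)}.\tag{4}$$

From now on $\Gamma[\cdot]$ is extended to complex arguments bilinearly.

**Proposition 4.** *There are $r>0$, a scalar series $\Lambda$, and $L^2$-valued series $g_T$ and $g$, all of finite norm $\|\cdot\|_{(r)}$, with the following properties.*

(a) *$M_T(h)=e^{T\Lambda(h)}g_T(h)$ for $\|h\|\le r$. Moreover $\|g_T-g\|_{(r)}\to0$ and $g(0)=\|\psi\|_{L^1}\psi$.*

(b) *$\Lambda(h)=\frac12\Gamma[h]+\tilde\Lambda(h)$, where $\|\tilde\Lambda\|_{(z)}\le C_3z^3$ for $z\le r$. The operator $\Gamma$ is Hilbert–Schmidt.*

(c) *For each compact $\mathcal K\subset N\setminus\{0\}$ there is $c>0$ such that $\|M_T(i\theta+ih)\|\le Ce^{-cT}$ for all $\theta\in\mathcal K$ and all real $h$ with $\|h\|\le c$.*

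*Proof.* **Step 1: the Dyson series.** For a sequence $(f_j)$ write $f_*=(\sum_j|f_j|^2)^{1/2}$. By Parseval's identity, positivity of $K$, and boundedness of $K:L^p\to L^2$,
$$\sum_{i,j}|\Theta_t(f_jKe_i)(x)|^2=\sum_j\|K(\varphi_t(x-\cdot)f_j)\|^2\le\|K(\varphi_t(x-\cdot)f_*)\|^2\le C\,(\varphi_t^p*f_*^p)(x)^{2/p}.$$
Since $q\ge p$, Young's inequality bounds the $L^q$ norm of the square root by $Ct^{-\gamma/4}\|f_*\|_{L^q}$.

For $t\le1$ the kernel of $e^{-tA}$ lies between $0$ and $C\varphi_t$, so the same computation applies to it. Hence the operator-valued linear map $h\mapsto e^{-tA}w_h$ has norm $|\cdot|$ at most $Ct^{-\gamma/4}$.

Expanding the exponential gives
$$\mathcal T_t(h)=\sum_{n\ge0}\int_{t_j\ge0,\ \sum t_j\le t}e^{-t_1A}w_h\cdots e^{-t_nA}w_h\,e^{-(t-\sum t_j)A}\,dt_1\cdots dt_n .$$
Since $\gamma<4$, for $t\le1$ the $n$th coefficient has norm at most $C^{n+1}/(n(1-\gamma/4))!$. The same estimate with $|w_h|$ in place of $w_h$ justifies the expansion. Therefore $\mathcal T_t$ is entire, and on both $L^2$ and $L^\infty$,
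$$\|\mathcal T_t-e^{-tA}\|_{(r)}\le Cr\qquad(t\le1,\ r\le1).\tag{5}$$

**Step 2: a spectral gap on both spaces.** Let $\Pi_0f=\psi\int\psi f$. We claim that $\|e^{-nA}-\Pi_0\|_{L^q\to L^q}\le Ce^{-cn}$. For $q=2$ this is the spectral gap of $A$.

For $q=\infty$, fix $x$ and $|f|\le1$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the ball of radius $n^2$ about $x$. Since $e^{-A}$ maps $L^2$ boundedly into $C_b$,
$$|(e^{-nA}-\Pi_0)f_1(x)|\le Ce^{-cn}n^d .$$
Also $|e^{-nA}f_2(x)|\le Ce^{Cn-cn^3}$. The exponential decay of $\psi$ gives $|\Pi_0f_2(x)|\le Ce^{-cn^2}$. This proves the claim.

**Step 3: proof of (a) and (b).** For some $\rho>0$, the spectrum of $e^{-A}$ on either space consists of the simple eigenvalue $1$ and a subset of $\{|z|\le1-3\rho\}$. Take $r$ small. By (5) and the Neumann series,
$$\|(z-\mathcal T_1)^{-1}-(z-e^{-A})^{-1}\|_{(r)}\le Cr$$
whenever $|z|\ge1-2\rho$ and $|z-1|\ge\rho$. The resolvents on the two spaces agree on $L^2\cap L^\infty$.

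Let $\Pi(h)$ be the Riesz projection of $\mathcal T_1(h)$ for the circle $|z-1|=\rho$. Integrating over this circle and over $|z|=1-2\rho$ gives
$$\|\Pi-\Pi_0\|_{(r)}\le Cr,\qquad\|\mathcal T_T(1-\Pi)\|_{(r)}\le C(1-2\rho)^T .$$
In particular $\Pi(h)$ has rank one. It commutes with $\mathcal T_t(h)$, so $\mathcal T_t\Pi=\mu_t\Pi$, where
$$\mu_t=\frac{\langle\psi,\mathcal T_t\Pi\psi\rangle}{\langle\psi,\Pi\psi\rangle}.$$
We have $\mu_{s+t}=\mu_s\mu_t$, and $\|\mu_t-1\|_{(r)}\le Cr$ for $t\le1$. Hence $\mu_t=e^{t\Lambda}$, with $\Lambda=\log\mu_1$ and $\|\Lambda\|_{(r)}\le Cr$.

Since $\Pi$ has rank one on $L^\infty$,
$$g:=\Pi1=\frac{\langle\psi,\Pi1\rangle}{\langle\psi,\Pi\psi\rangle}\,\Pi\psi .$$
The scalar factor is controlled by the $L^\infty$ estimates, and $\Pi\psi$ by the $L^2$ estimates. So $g$ has finite norm as an $L^2$-valued series. Set
$$g_T=\mathbf 1_{D_T}\big(g+e^{-T\Lambda}\mathcal T_T(1-\Pi)1\big).$$
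As an $L^2$-valued series, the second term has norm at most $CT^de^{CrT}(1-2\rho)^T$. This tends to $0$ if $r$ is small. Also $\mathbf 1_{D_T}g\to g$ by dominated convergence. This proves (a).

Let $h$ be real with $Kh$ bounded; such $h$ are dense. For small $t$, the number $-\Lambda(th)$ is the lowest eigenvalue of $A-tw_h$. Since $\langle\psi,w_h\psi\rangle=0$, second-order perturbation theory gives
$$\Lambda(th)=t^2\langle w_h\psi,A^{-1}w_h\psi\rangle+O(t^3)=\tfrac12t^2\Gamma[h]+O(t^3).$$
This identifies the coefficients of $\Lambda$ up to order two. Part (b) now follows from $\|\Lambda\|_{(r)}<\infty$.

**Step 4: proof of (c).** Let $\theta\in N\setminus\{0\}$. Then $w_\theta$ is real, bounded and nonconstant. For $f_t=\mathcal T_t(i\theta)f$ we have
$$\|f\|^2-\|f_t\|^2=2\int_0^t\|A^{1/2}f_s\|^2ds\ge c\int_0^t\|(1-\Pi_0)f_s\|^2ds .\tag{6}$$
Suppose that $\|\mathcal T_1(i\theta)\|_{L^2\to L^2}=1$. Take unit vectors $f^n$ with $\|f^n_1\|\to1$. By (6) there are $t_n\le\frac12$ such that $f^n_{t_n}$ is within $o(1)$ of a unimodular multiple of $\psi$. Hence $\|\mathcal T_{1/2}(i\theta)\psi\|=1$.

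By (6) again, $\mathcal T_t(i\theta)\psi\in\mathbb C\psi$ for $t\le\frac12$. Differentiating at $t=0$ shows that $w_\theta$ is constant, a contradiction.

By continuity and compactness, $\|\mathcal T_1(i\theta+ih)\|_{L^2\to L^2}\le e^{-c}$ for $\theta\in\mathcal K$ and small real $h$. In the definition of $M_T$, replace the function $1$ by $\mathbf 1_{2D_T}$, whose $L^2$ norm is $CT^d$. The resulting error is at most $Ce^{CT-cT^3}$. This proves (c). ∎

## 5. A local limit theorem

Let $\mathbb E_{x,x}$ denote expectation when both paths start at $x$. Define a finite measure on pairs of paths by
$$\nu_T[\,\cdot\,]=T^{(d+1)/2}\int_{D_T}\mathbb E_{x,x}\big[e^{L(v)+L'(v)-T}\;\cdot\;\big]dx .$$
Put $\ell(h)=L(h)-T\langle v,h\rangle$ and $\xi=\ell/\sqrt T$. By independence,
$$\nu_T\big[e^{\ell(h)+\ell'(h')}\big]=T^{(d+1)/2}\int M_T(h)M_T(h')\,dx.\tag{7}$$

Define the random vector $J\in N$ by $\langle J,\theta\rangle=\ell(\theta)+\ell'(\theta)$ for $\theta\in N$. Put
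$$S=\langle J,v\rangle,\qquad Y=(\langle J,\partial_kv\rangle)_{k\le d},\qquad W=Z_T/T-aT-S .$$
By Lemma 2(b), $W=\sum_i\xi(e_i)\xi'(e_i)$, with convergence in $\nu_T$-measure.

Below, $P$ denotes a finite-rank orthogonal projection whose range contains $N+\Gamma N$. Let $P\xi$ be the vector representing $\xi$ on that range, and put
$$W_P=\langle P\xi,P\xi'\rangle,\qquad R_P=W-W_P,\qquad\epsilon_P=\|(1-P)\Gamma(1-P)\|_{HS}>0 .$$
Then $\epsilon_P\to0$ as $P\uparrow1$.

Since $\Gamma$ is positive definite on $N$, there are $c_0>0$ and $0<r_0\le r/2$ such that
$$-\tfrac12\Gamma[\theta]+C_3(\|\theta\|+z)^3\le-c_0\|\theta\|^2+4C_3z^3\qquad(\theta\in N,\ \|\theta\|\le r_0,\ z\ge0).\tag{8}$$
Fix a strictly positive function $f_0(j)=\int_Ne^{i\langle\theta,j\rangle}\hat f_0(\theta)\,d\theta$ on $N$, with $\hat f_0$ smooth and supported in $\{\|\theta\|\le r_0\}$. For example, convolve the square of a real band-limited Schwartz function with a Gaussian.

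**Lemma 5.** *There is a constant $C$, independent of $j\in N$ and of $P$, and there are constants $\delta_P>0$, such that*
$$\nu_T\big[f_0(J-j)\,e^{\xi(h)+\xi'(h)}\big]\le C\exp\big(\Gamma[h]+C\|h\|^3/\sqrt T\big)\tag{9}$$
*for real $h$ with $\|h\|\le r\sqrt T/2$, and*
$$\nu_T\big[f_0(J-j)\,R_P^{\,n}\big]\le C\,(6\epsilon_Pn)^n\tag{10}$$
*for even $n$ with $2\le n\le\delta_PT$.*

*Proof.* By (7), the left side of (9) is at most
$$CT^{(d+1)/2}\int_{\|\theta\|\le r_0}\|M_T(i\theta+h/\sqrt T)\|^2\,d\theta .$$
The real part of $\Gamma[i\theta+h/\sqrt T]$ is $-\Gamma[\theta]+\Gamma[h]/T$. By Proposition 4 and (8), the integrand is at most
$$C\exp\big(-2c_0T\|\theta\|^2+\Gamma[h]+8C_3\|h\|^3/\sqrt T\big).$$
Since $\dim N=d+1$, integration gives (9).

For (10), consider the series $\Phi(h)=M_T(i\theta+(1-P)h)$, with $\theta\in N$ and $\|\theta\|\le r_0$. Since $(1-P)\Gamma\theta=0$,
$$\Gamma[i\theta+(1-P)h]=-\Gamma[\theta]+\Gamma[(1-P)h].$$
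Proposition 4, (4), (8) and submultiplicativity give
$$\|\Phi\|_{(z)}\le C\exp\big(T[-c_0\|\theta\|^2+\tfrac12\epsilon_Pz^2+4C_3z^3]\big)\le C\exp\big(-c_0T\|\theta\|^2+\epsilon_PTz^2\big)$$
for $z\le z_P:=\min(r/2,\epsilon_P/(8C_3))$.

Let $(e_i)$ be an orthonormal basis of $\ker P$, and put $R^{(k)}=\sum_{i\le k}\xi(e_i)\xi'(e_i)$. Expanding the power and using independence of the two paths,
$$\nu_T\big[e^{i\langle\theta,J\rangle}(R^{(k)})^n\big]=T^{(d+1)/2}\,\frac{(n!)^2}{T^n}\sum_{i_1,\dots,i_n\le k}\int\Phi_n(e_{i_1},\dots,e_{i_n})^2\,dx .$$
The sum has modulus at most $|\Phi_n|^2\le z^{-2n}\|\Phi\|_{(z)}^2$.

Choose $z^2=n/(2\epsilon_PT)$. This is allowed when $n\le\delta_PT$, with $\delta_P=2\epsilon_Pz_P^2$. Since $n!\le n^n$, the whole expression has modulus at most
$$CT^{(d+1)/2}e^{-2c_0T\|\theta\|^2}(2e\,\epsilon_Pn)^n .$$
Integrate against $\hat f_0(\theta)e^{-i\langle\theta,j\rangle}$, and let $k\to\infty$ using Fatou's lemma. ∎

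The next lemma supplies uniform integrability. It is essential that its exponent exceeds $1$.

**Lemma 6.** *There are $\beta>1$ and $\delta_0>0$ such that, for $2\le t\le\delta_0T$,*
$$\nu_T\big(|Y|\le1,\ |S+t|\le1,\ W>t\big)\le Ce^{-\beta t}.$$

*Proof.* By Lemma 1(c) we can choose $\eta\in(0,\frac12)$ with
$$\beta:=\frac{(1-\eta)^2(1-2\eta)}{\vartheta+\eta}>1 .$$
Then fix $P$ with $6e\beta\epsilon_P\le\eta$. The constant $\delta_0$ is chosen last, small enough for each of the steps below.

On the event in question, $J$ is within a bounded distance of $j=-tv/a$. So $f_0(J-j)\ge c$ and $\|J\|^2/(4T)\le\eta t$. Let $X$ be the component of $P\xi+P\xi'$ orthogonal to $N$. Then
$$W_P\le\tfrac14\|P\xi+P\xi'\|^2=\tfrac14\|X\|^2+\frac{\|J\|^2}{4T}.$$
So either $R_P>\eta t$ or $\|X\|^2>4(1-2\eta)t$.

In the first case, apply (10) with the largest even $n\le\beta t$. The measure is at most
$$C\big(6\epsilon_Pn/(\eta t)\big)^n\le Ce^{-n}\le Ce^{2-\beta t}.$$

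In the second case, fix a finite $\eta$-net of the unit sphere of $\operatorname{Ran}P\cap N^\perp$. Some $\omega$ in the net satisfies
$$\xi(\omega)+\xi'(\omega)>y:=2(1-\eta)\sqrt{(1-2\eta)t}.$$
Apply (9) with $h=\tau\omega$, where $\tau=y/(2(\vartheta+\eta))$. For small $\delta_0$ this $h$ is admissible and the cubic term is at most $\eta\tau^2$. The measure is then at most $C\exp((\vartheta+\eta)\tau^2-\tau y)=Ce^{-\beta t}$. ∎

**Lemma 7.** *Under $f_0(J)\nu_T$, the distribution of $(J,W)$ converges weakly to*
$$\varrho\,f_0(j)\,dj\otimes\operatorname{Law}(W_\infty),\qquad\varrho=\|\psi\|_{L^1}^2(4\pi)^{-(d+1)/2}\frac{\sqrt a}\sigma,$$
*where $W_\infty$ is a real random variable with $\mathbb Ee^{W_\infty}=\mathcal D^{-1/2}$. Moreover $0<\mathcal D<\infty$.*

*Proof.* Fix $P$. Let $\omega\in N$ and $h,h'\in\operatorname{Ran}P$. By (7),
$$\nu_T\big[f_0(J)e^{i\langle\omega,J\rangle+i\xi(h)+i\xi'(h')}\big]=T^{\frac{d+1}2}\int_N\hat f_0(\theta-\omega)\int M_T\Big(i\theta+\frac{ih}{\sqrt T}\Big)M_T\Big(i\theta+\frac{ih'}{\sqrt T}\Big)dx\,d\theta .$$
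The region $\|\theta\|\ge r_0$ is negligible by Proposition 4(c). In the remaining region, replace $\theta$ by $\theta/\sqrt T$. By (8), the new integrand is dominated by $C\exp(-2c_0\|\theta\|^2+C\|\theta\|)$.

Put $h_\pm=(h\pm h')/2$. By Proposition 4(a), (b) and Lemma 1(c), the limit is
$$\|\psi\|_{L^1}^2\,\hat f_0(-\omega)\int_Ne^{-\Gamma[\theta+h_+]-\Gamma[h_-]}d\theta=\varrho\,e^{-\Gamma_0[h_+]-\Gamma[h_-]}\int_Nf_0(j)e^{i\langle\omega,j\rangle}dj .$$
By Lévy's continuity theorem, $J$ and the two vectors $(P\xi\pm P\xi')/\sqrt2$ converge jointly to a product measure. The two vectors become independent centred Gaussians $\zeta_+$ and $\zeta_-$, with covariances $P\Gamma_0P$ and $P\Gamma P$. So the asserted convergence holds for $W_P$, with limit $W_{P,\infty}=\frac12(\|\zeta_+\|^2-\|\zeta_-\|^2)$.

For $-1/\|\Gamma\|<z<1/\vartheta$,
$$\mathbb Ee^{zW_{P,\infty}}=\det\big[(1-zP\Gamma_0P)(1+zP\Gamma P)\big]^{-1/2}.$$
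The operator $\Gamma-\Gamma_0$ has finite rank, and $\Gamma,\Gamma_0$ are Hilbert–Schmidt. So as $P\uparrow1$, the product minus the identity converges in trace norm. The limiting determinant is nonzero, because $1-z\Gamma_0$ and $1+z\Gamma$ are invertible.

The moment generating functions therefore converge to finite limits on an open interval containing $[0,1]$. Hence $W_{P,\infty}$ converges in law to some $W_\infty$, and $\mathbb Ee^{W_\infty}=\mathcal D^{-1/2}$ with $0<\mathcal D<\infty$.

Finally, (10) gives $\limsup_T\nu_T[f_0(J)R_P^2]\le C\epsilon_P^2$, which tends to $0$ as $P\uparrow1$. So the convergence passes from $W_P$ to $W$. ∎

**Proposition 8.** *Let $\chi$ be a continuous even probability density on $\mathbb R^d$ supported in the unit ball. For every sufficiently small fixed $\delta_0>0$,*
$$\nu_T\big[\chi(Y)e^{-S};\ S+W>0,\ S\ge-\delta_0T\big]\longrightarrow\frac{\|\psi\|_{L^1}^2}{(4\pi)^{(d+1)/2}\,\sigma\,b^{d/2}\sqrt{\mathcal D}}.$$

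*Proof.* Fix an integer $m\ge2$, and split the range of $S$ into unit intervals.

By (9) with $h=0$, the region $S>m$ contributes at most $C\sum_{k\ge m}e^{-k}$.

If $-k-1\le S<-k$, then $S+W>0$ forces $W>k$. By Lemma 6, the region $-\delta_0T\le S<-m$ therefore contributes at most $C\sum_{k\ge m}e^{-(\beta-1)k}$.

On $|S|\le m$, the integrand divided by $f_0(J)$ is bounded, and it is almost everywhere continuous for the limit measure. So Lemma 7 applies there. In the coordinates $(S,Y)$ we have $dj=a^{-1/2}b^{-d/2}\,dS\,dY$. Letting $T\to\infty$ and then $m\to\infty$ gives the limit
$$\varrho\,a^{-1/2}b^{-d/2}\;\mathbb E\int_{-W_\infty}^\infty e^{-S}\,dS=\varrho\,a^{-1/2}b^{-d/2}\,\mathcal D^{-1/2}.\qquad∎$$

## 6. Proof of the theorem

The function $F_0$ has its unique maximum $2a$ at $0$, has Hessian $-2b\,\mathrm{Id}$ there, and vanishes at infinity. Choose a ball $\mathcal B$ centred at $0$ on which $\nabla^2F_0\le-b\,\mathrm{Id}$. Fix $\delta_0<a$ so small that Proposition 8 applies and $\{F_0\ge2a-2\delta_0\}\subset\mathcal B$. Define
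$$\Xi=(2bT)^d\int_{D_T}\chi\big(T\nabla F(x)\big)\,\mathbf 1\{F(x)\ge2a-\delta_0\}\,dx .$$
Always $0\le\Xi\le CT^{3d}$.

**Step 1: on $\Omega_\delta$, for small $\delta$ and large $T$, we have $\Xi=1+O(\delta+T^{-1})$.**

Let $x_*$ be a centre as in the definition of $\Omega_\delta$. The integrand vanishes outside $x_*+\mathcal B$. On that ball $\nabla^2F\le-\frac b2\mathrm{Id}$, and $\nabla F(x_*)=O(\delta)$. Hence $\nabla F$ maps the ball diffeomorphically onto a set containing a fixed neighbourhood of $0$.

The points of the ball with $|T\nabla F|\le1$ lie within $O(\delta+T^{-1})$ of $x_*$. At these points
$$F\ge2a-\delta_0,\qquad|\det\nabla^2F|=(2b)^d\big(1+O(\delta+T^{-1})\big).$$
They belong to $D_T$: the paths stay in the ball of radius $T^2$ and $V$ vanishes at infinity, so $F<a$ outside $D_T$. The substitution $z=T\nabla F(x)$ now proves the claim.

Combining this with Lemma 3, we obtain for some $c=c(\delta)>0$
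$$\mathbb E[\Xi;\,Z_T>aT^2]=\big(1+O(\delta+T^{-1})\big)\,\mathbb P(Z_T>aT^2)+O\big(T^{3d}e^{-(I+c)T}\big).\tag{11}$$

**Step 2: evaluation of the left side of (11).**

For each $x\in D_T$, translate both paths by $-x$. This leaves $Z_T$ unchanged. In terms of the translated paths,
$$TF(x)=2aT+S,\qquad T\nabla F(x)=-Y,\qquad e^{L(v)+L'(v)-T}=e^{IT+S},$$
and $\{Z_T>aT^2\}=\{S+W>0\}$. Since $D_T$ is symmetric and $\chi$ is even,
$$\mathbb E[\Xi;\,Z_T>aT^2]=(2bT)^d\,T^{-(d+1)/2}e^{-IT}\,\nu_T\big[\chi(Y)e^{-S};\ S+W>0,\ S\ge-\delta_0T\big].$$
Apply Proposition 8. In (11), let $T\to\infty$ and then $\delta\to0$. We obtain
$$\mathbb P(Z_T>aT^2)\sim\|\psi\|_{L^1}^2\Big(\frac{bT}\pi\Big)^{d/2}\frac{e^{-IT}}{\sqrt{4\pi\sigma^2T\,\mathcal D}} .$$

**Step 3: scaling.**

Brownian scaling gives $Z_T\overset{d}=T^{2-\gamma/2}Z$, so the left side equals $\mathbb P(Z>aT^{\gamma/2})$. Put $s=IT$. By Lemma 1(a),
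$$aT^{\gamma/2}=\kappa^4s^{\gamma/2},\qquad bT=\frac{2s}\gamma\|\partial_1\bar v\|^2,\qquad\sigma^2T=\frac{2s}\gamma\,\Gamma[\bar v].$$
Also $\|\psi\|_{L^1}=\|U\|_{L^1}/\|U\|$. Substituting these values gives $C_*s^{(d-1)/2}e^{-s}$. ∎

## References

1. A. Adhikari, I. Okada, *Deviations of the intersection of Brownian motions in dimension four with general kernel*, arXiv:2304.12101.
2. R. Bass, X. Chen, J. Rosen, *Large deviations for Riesz potentials of additive processes*, Ann. Inst. H. Poincaré Probab. Statist. 45 (2009); arXiv:0712.2401.
3. E. Bolthausen, J.-D. Deuschel, Y. Tamura, *Laplace approximations for large deviations of nonreversible Markov processes. The nondegenerate case*, Ann. Probab. 23 (1995).
4. S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007).
5. G. Chen, *Nondegeneracy of ground states and multiple semiclassical solutions of the Hartree equation for general dimensions*, Results Math. 76 (2021); arXiv:1610.05503.
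6. X. Chen, *Exponential asymptotics and law of the iterated logarithm for intersection local times of random walks*, Ann. Probab. 32 (2004), 3248–3300.
7. X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, AMS, 2010.
8. R. S. Ellis, J. S. Rosen, *Asymptotic analysis of Gaussian integrals, II: Manifold of minimum points*, Comm. Math. Phys. 82 (1981), 153–181.
9. S. Fan, G.-D. Li, J. Zhang, *Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation*, arXiv:2611.02980.
10. S. Kusuoka, S. Liang, *Laplace approximations for diffusion processes on torus: nondegenerate case*, J. Math. Sci. Univ. Tokyo 8 (2001), 43–70.
11. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
12. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
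13. V. Moroz, J. Van Schaftingen, *Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics*, J. Funct. Anal. 265 (2013), 153–184.
14. J. Park, *Asymptotics of Brownian occupation measures with unusually large intersections*, arXiv:2604.08127.
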